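\documentclass[pra,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\begin{document}

\title{Particle paths through a nested Mach-Zehnder interferometer: From the weak trace to individual runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vaidman [Phys. Rev. A 95, 066101 (2017)] argued that weak probes do not refute his claim that a particle was in all three paths of a nested interferometer. I show that the probes prove this claim, given that an unvisited probe is unchanged and that knowledge of the paths would allow no signaling. Fair sampling in the postselection is not assumed. Every single-path account fails at every coupling strength $0<\epsilon<1$, and all but a fraction $O(\epsilon)$ of the detected particles were in all three paths. For a general interferometer I find the least fraction of runs in which an arm must have been visited, judging by its probe. It equals the consistent histories probability when that is defined, and in the weak limit it tends to one or zero as the weak trace criterion prescribes. Coincidences can only add arms, and I determine how many runs this takes.
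\end{abstract}
\maketitle

Answering Vaidman's Comment \cite{Com} on his paper \cite{Grif}, Griffiths \cite{Rep} observes that a triggered probe spoils the interference, and continues:
\begin{quote}
This effect is \emph{absent} when the $b$ probe (and also the $c$ probe) does not trigger, indicating that the conclusion in \cite{past}, that any particle detected in $D_1$ was earlier in $B$ (and in $C$), is based on a misunderstanding of the important difference between a situation in which a particular probe is triggered and when it is not triggered.
\end{quote}
I show that this distinction cannot save the single path. Under two assumptions stated below, Griffiths's own probes, read in a slightly tilted basis, prove that almost every detected particle was in $A$, $B$, and $C$.

In the setup of \cite{Grif} the particle enters through $S$ and is split between arms $A$ and $D$ with real amplitudes $\alpha$ and $\beta$. Arm $D$ feeds a balanced inner interferometer with arms $B$ and $C$, whose dark port $E$ rejoins $A$. The output $F$ leads to the detector $D_1$. The paths $SAF$, $SDBEF$, and $SDCEF$ have amplitudes $\alpha^2(1,-g,g)$, where $g=\beta^2/2\alpha^2$. A probe is a qubit which a passing particle takes from $|0\rangle$ to
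\begin{equation}
|\chi\rangle=\zeta|0\rangle+\eta|1\rangle,\quad \eta=\sqrt\epsilon,\quad \zeta=\sqrt{1-\epsilon},
\end{equation}
with $0<\epsilon<1$. Finding it in $|1\rangle$ is a ``click.'' There are probes in $A$, $B$, and $C$. There may also be probes in $D$ and $E$, and Griffiths's probe $w$, which couples to $B$ and $C$ without distinguishing them. Let $m\le3$ be the number of these additional probes. (Probes in $S$ and $F$ factor out.) Detection in $D_1$ leaves the probes in the state
\begin{equation}\label{Psi}
|\Psi\rangle=|\chi00\rangle|0\rangle^{\otimes m}+g\eta\big(|001\rangle-|010\rangle\big)|\chi\rangle^{\otimes m},
\end{equation}
where the first three labels refer to $A$, $B$, $C$. Its squared norm is $N=1+2g^2\epsilon$.

Li {\it et al.} \cite{Li} and Griffiths place the particle in $A$. Vaidman defines it to have been wherever it left a trace of first order in $\eta$, which adds $B$ and $C$ but not $D$ and $E$. Englert {\it et al.} \cite{Englert} later assigned one continuous path to every particle, and Peleg and Vaidman \cite{Peleg} replied that this is justified only for a tiny fraction of them. The results closest to mine concern individual runs. Complete postselection leaves a weak probe in an almost pure state \cite{beyond,Reznik}, and undoing the rotation of the probe suppresses its clicks. The latter is Hofmann's feedback compensation \cite{Hof}, which has been presented as experimental evidence for delocalized neutrons and photons \cite{Lemmel,Fukuda}. The readout used below is of this kind. Critics, however, regard weak values as properties of postselected ensembles \cite{Hance,Barandes}; see \cite{Hof26} for a defense within the quantum formalism. To my knowledge, none of these works bounds the fraction of runs in which a rival account must place the particle in a given arm. I derive such a bound, allowing the rival account to exploit the postselection.

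The counts of clicks, on which both \cite{Grif} and \cite{Com} rely, cannot decide the issue. Let a classical particle take $A$, $B$, or $C$ with probabilities $\alpha^2$, $\beta^2/2$, $\beta^2/2$, and trigger each probe it meets independently with probability $\epsilon$. Let it pass to $E$ with probability $1/2$ if it has triggered the probe in $B$ or $C$, and never otherwise. Let it reach $D_1$ with probability $\alpha^2$ from $A$ and $\beta^2$ from $E$. The three paths then have weights $\alpha^4(1,g^2\epsilon,g^2\epsilon)$, and all clicks and coincidences are exactly those of (\ref{Psi}).

Consider, then, an arbitrary \emph{account} of the experiment. It assigns to each run a set of visited arms, which need not form a path. It gives joint probabilities for this set, for the detector that fires, and for the results of subsequent tests on the probes, such that the observable statistics are the quantum ones. A test may use ancillas and several distant stations. The visits may depend on the whole apparatus, and nothing is assumed about what a visit does to a probe. I require two things.
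\begin{enumerate}
\item[(I)] In the runs in which arm $X$ was not visited, taken together \emph{whichever detector fired}, every test of the probe in $X$ has the statistics of the state $|0\rangle$. This holds whatever is done to the other probes.
\item[(II)] The choice of a test does not affect the joint probability of the visits, the detector, and the results of tests made earlier or at spacelike separation.
\end{enumerate}
The first extends to all tests Griffiths's remark that the probes ``do not yield false positives'' \cite{Rep}. The second says that someone who knew the visits could signal neither to the past nor faster than light. It is weaker than Bell locality, and it holds whenever the runs with given visits and a given detector can be described by a quantum state of the probes.

Let $p_X$ be the probability that a particle detected in $D_1$ visited $X$. Let $\rho$ be the normalized state of the probe in $X$ after this detection. My basic claim is the following.

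\emph{Every account obeying} (I) \emph{and} (II) \emph{satisfies}
\begin{equation}\label{mu}
p_X\ \ge\ \mu_X\equiv\rho_{11}+\frac{|\rho_{01}|^2}{\rho_{11}},
\end{equation}
\emph{where $\mu_X=0$ if $\rho_{11}=0$. No larger bound follows from tests on that probe alone.}

The difficulty is that (I) refers to all runs, so the postselection might pick an unrepresentative sample of the unvisited probes. I first show that it cannot. Let $U$ be the event that $X$ was not visited. Let $\Gamma$ be detection in $D_1$, possibly together with given results of earlier tests on other probes. For every state $|f\rangle$ of the probe in $X$,
\begin{equation}\label{fair}
|\langle f|0\rangle|^2\,\Pr(U,\Gamma)\le\Pr(f,\Gamma).
\end{equation}
The right-hand side is the observable probability of $\Gamma$ followed by finding the probe in $|f\rangle$, an outcome I call a ``flag.'' The proof adapts the chained Bell argument \cite{BC,BKP,CR} and the fine graining of amplitudes used by Zurek \cite{Zurek}.

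Suppose first that $q=|\langle f|0\rangle|^2=r/d$ with integers $0<r<d$. Choose phases such that $|0\rangle=\sqrt q\,|f\rangle+\sqrt{1-q}\,|f^\perp\rangle$. Transfer the state of the probe to two $d$-level systems by the isometry
\begin{equation}
|f\rangle\to\sum_{j=1}^r\frac{|jj\rangle}{\sqrt r},\qquad
|f^\perp\rangle\to\sum_{j=r+1}^d\frac{|jj\rangle}{\sqrt{d-r}},
\end{equation}
and send them to two distant stations. The state $|0\rangle$ becomes $\sum_j|jj\rangle/\sqrt d$. If the first station measures in the basis $\{|j\rangle\}$, the outcomes $j\le r$ constitute a flag. Let $z_j$ be the joint probability of $U$, $\Gamma$, and outcome $j$.

Fix $i\ne j$ and an even integer $L\geq2$, and put
\begin{equation}
|e_l\rangle=\cos\frac{l\pi}{2L}|i\rangle+\sin\frac{l\pi}{2L}|j\rangle,\quad l=0,\dots,L.
\end{equation}
Question $l$ asks whether a system is in $|e_l\rangle$. It is asked at the first station for even $l$ and at the second for odd $l$. Questions $0$ and $L$ are both answered by the basis measurement. Let $y_l$ be the joint probability of $U$, $\Gamma$, and ``yes'' to question $l$. By (II) it does not depend on what the other station asks, and $y_0=z_i$, $y_L=z_j$.

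Now ask questions $l$ and $l+1$ together. In the maximally entangled state each ``yes'' has probability $1/d$, and two have probability $\cos^2(\pi/2L)/d$. Hence, by (I),
\begin{align}
|y_l-y_{l+1}|&\le\Pr(U,\Gamma,\text{answers differ})\nonumber\\
&\le\Pr(U,\text{answers differ})\nonumber\\
&\le\frac2d\sin^2\frac{\pi}{2L}\le\frac{\pi^2}{2dL^2}.
\end{align}
The second line is where the postselection drops out. Adding the $L$ steps gives $z_j\le z_i+\pi^2/(2dL)$ for all $i,j$. Summing over $j$ and averaging over $i\le r$, we obtain
\begin{equation}\label{finiteL}
\Pr(U,\Gamma)\le\frac{\Pr(f,\Gamma)}{q}+\frac{\pi^2}{2L}.
\end{equation}
By (II), the left-hand side depends on neither $L$ nor $f$. Taking $L\to\infty$ proves (\ref{fair}) for rational $q$, and continuity in $f$ proves it in general.

For $\Gamma=D_1$ and $|f\rangle\propto|0\rangle+t|1\rangle$, inequality (\ref{fair}) reads
\begin{equation}\label{quad}
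1-p_X\le\rho_{00}+2\,{\rm Re}(t\rho_{01})+|t|^2\rho_{11}.
\end{equation}
For $\rho_{11}>0$ the minimum is at $t=-\rho_{10}/\rho_{11}$ and equals $1-\mu_X$, which proves (\ref{mu}). To see that the bound is attained, write
\begin{equation}\label{dec}
\rho=(1-\mu_X)|0\rangle\langle0|+\mu_X|\phi\rangle\langle\phi|,
\end{equation}
with normalized $|\phi\rangle\propto\rho_{01}|0\rangle+\rho_{11}|1\rangle$. (This is the maximal subtraction of a pure state, as in \cite{LS}.) Assign the first term to runs without a visit. Assign a visit to the second term and to all runs ending in other detectors. This account obeys (I) and (II) and reproduces all tests on the probe. The case $\rho_{11}=0$ is trivial.

For the nested interferometer, the matrix elements can be read off from (\ref{Psi}):
\begin{equation}\label{table}
\begin{array}{c|ccc}
X&N\rho_{11}&N\rho_{01}&N\mu_X\\ \hline
A&\epsilon&\eta\zeta&1\\
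B&g^2\epsilon&-g\eta\zeta^{m+1}&g^2\epsilon+\zeta^{2m+2}\\
C&g^2\epsilon&g\eta\zeta^{m+1}&g^2\epsilon+\zeta^{2m+2}\\
D,E,w&2g^2\epsilon^2&2g^2\eta^3\zeta&2g^2\epsilon
\end{array}
\end{equation}
These values are exact and refer to a single experiment with all the probes in place. They give the main result:
\begin{equation}\label{main}
p_A+p_B+p_C\ \ge\ 1+\frac{2(1-\epsilon)^{m+1}}{1+2g^2\epsilon}.
\end{equation}
If each particle takes one path, the left-hand side equals 1. So \emph{every single-path account obeying} (I) \emph{and} (II) \emph{is excluded, for all $g>0$ and all $0<\epsilon<1$.} Moreover, the probability of missing at least one of the three arms is at most $3-p_A-p_B-p_C$. Since $N\geq1$ and $N-(1-\epsilon)^{m+1}\le(m+1+2g^2)\epsilon$,
\begin{equation}\label{allthree}
\Pr(A\text{ and }B\text{ and }C\,|\,D_1)\ge1-2(m+1+2g^2)\epsilon.
\end{equation}
By contrast, the disturbance invoked by Griffiths brings only a fraction $2g^2\epsilon/N$ of the detected particles through the inner interferometer in the classical model above.

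Take the parameters used in \cite{Com}, $g=1$, $\epsilon=10^{-4}$, and $10^7$ detected particles, with $m=3$. The optimal flag states are proportional to $\eta|0\rangle-\zeta|1\rangle$ in $A$ and to $\eta|0\rangle\pm\zeta^4|1\rangle$ in $B$ and $C$. All three can be tested in every run. A probe that is never visited would give about 1000 flags. A single path leaves two of the three probes unvisited, so by (\ref{fair}) it requires an expected total of at least 2000 flags. Quantum mechanics predicts about $0.2$, $0.5$, and $0.5$. The evidence lies in the missing flags, and by (\ref{allthree}) at least $99.88\%$ of the particles were in all three arms.

The argument tolerates errors small compared with $\epsilon$. If (I) holds only up to an additive error $\delta$ in each probability, the proof adds $dL\delta$ to the right-hand side of (\ref{finiteL}). For $A$, $B$, and $C$ we may take $r=1$ and $d$ of order $1/\epsilon$, since rounding $1/q$ to an integer changes the minimum of (\ref{quad}) by $O(\epsilon^2)$. With $L$ of order $\sqrt{\epsilon/\delta}$, the bounds drop by $O(\sqrt{\delta/\epsilon})$. Spurious flags at a rate $\delta$ lower them by $O(\delta/\epsilon)$.

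The agreement with the weak trace is general. Consider any interferometer with finitely many arms, each containing a probe and passed at most once. Identify a path $\gamma$ to the detector with its set of arms. (The probe $w$ counts as an extra arm shared by the two inner paths.) Assume that the path amplitudes $a_\gamma$ have a nonzero sum, and scale this sum to 1. For a set $K$ of arms,
\begin{equation}
W_K=\sum_{\gamma\supseteq K}a_\gamma
\end{equation}
is the sequential weak value \cite{MJP} of the projections on these arms. Call the \emph{order} $k$ of $X$ the size of the smallest $K\ni X$ with $W_K\ne0$. Arms with a weak trace are those of order 1. Every arm on a path of nonzero amplitude has a finite order, because $W_\gamma=a_\gamma$ for a largest such path through it. Probes in the remaining arms stay in $|0\rangle$.

\emph{In a fixed interferometer, as $\epsilon\to0$,}
\begin{equation}\label{law}
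\mu_X=\begin{cases}1-O(\epsilon),&k=1,\\ O(\epsilon^{k-1}),&k\ge2.\end{cases}
\end{equation}
Indeed, the amplitude for clicks in exactly the set $J$ of arms is
\begin{align}
\Psi_J&=\eta^{|J|}\sum_{\gamma\supseteq J}a_\gamma\zeta^{|\gamma|-|J|}\nonumber\\
&=\eta^{|J|}\sum_{K\supseteq J}W_K(\zeta-1)^{|K|-|J|},
\end{align}
by the binomial theorem. Here $\zeta-1=O(\epsilon)$, so $\Psi_J=\eta^{|J|}[W_J+O(\epsilon)]$ and $N=\sum_J|\Psi_J|^2=1+O(\epsilon)$. If $X\in J$ and $|J|<k$, only sets with $|K|\ge k$ contribute, and $\Psi_J=O(\eta^{2k-|J|})$. Therefore
\begin{align}
\rho_{11}&=\epsilon^k\Big[\sum_{K\ni X,\,|K|=k}|W_K|^2+O(\epsilon)\Big],\label{r11}\\
\rho_{10}&=\frac1N\sum_{J\ni X}\Psi_J\Psi^*_{J\setminus\{X\}}=O(\eta^{2k-1}).
\end{align}
For $k\ge2$, substitution in (\ref{mu}) gives the second line of (\ref{law}). For $k=1$ we have, more precisely, $\rho_{10}=\eta[W_{\{X\}}+O(\epsilon)]$, which gives the first. The size and phase of the weak value cancel. Thus the criterion that Vaidman adopted as a definition singles out exactly the arms whose own probes force a visit in almost every run.

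The same quantity contains Griffiths's probabilities. With any postselection, or none, the final state has the form $|0\rangle|u\rangle+|\chi\rangle|v\rangle$, where $u$ and $v$ describe everything except the probe in $X$. The two terms are the chain kets of the histories ``not in $X$'' and ``in $X$.'' As $\zeta\ne0$, these histories are consistent exactly when $\langle u|v\rangle=0$, and the second then has probability $p=\|v\|^2/(\|u\|^2+\|v\|^2)$. In that case $\rho=(1-p)|0\rangle\langle0|+p|\chi\rangle\langle\chi|$, and so
\begin{equation}
\mu_X=p\epsilon+p\zeta^2=p.
\end{equation}
\emph{Whenever this pair of histories is consistent, $\mu_X$ is its probability for $X$, at any coupling strength.} Without postselection it is the Born probability. The first and last rows of (\ref{table}) are of this kind. Griffiths's near certainty for $A$ is therefore confirmed, but it does not imply absence from $B$ and $C$.

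I turn to coincidences, which Griffiths takes as support for a single path and Vaidman considers irrelevant. By (II), $p_X$ does not depend on the tests performed, so joint tests cannot undo (\ref{main}). They can, however, add arms. It is known that sequential weak values reveal arms without a first-order trace \cite{GC,Terris}, and Vaidman has spoken of a secondary presence there \cite{tracing}. The present approach says what such evidence proves and how much of it is needed.

\emph{If joint tests are allowed, then $p_X=1$ for every arm of finite order $k$. For small $\epsilon$, the number of detected particles that is necessary and sufficient to establish a fixed positive lower bound on $p_X$, with fixed confidence, scales as $\epsilon^{-k}$.}

To prove this, first measure each other probe $Y$ in the basis $(|0\rangle+s_Ye^{i\varphi_Y}|1\rangle)/\sqrt2$, $s_Y=\pm1$. Given the results $s$, the probe in $X$ is in a pure state whose component along $|1\rangle$ is proportional to
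\begin{equation}\label{poly}
\sum_{J\ni X}\Psi_J\prod_{Y\in J\setminus\{X\}}s_Ye^{-i\varphi_Y}.
\end{equation}
This polynomial in the $e^{-i\varphi_Y}$ is not identically zero, since $\Psi_\gamma=\eta^{|\gamma|}a_\gamma$ for a largest path of nonzero amplitude through $X$. For generic phases it is therefore nonzero for all $s$. Take $|f_s\rangle$ orthogonal to the conditional state of the probe. Then flags never occur, while $q_s=|\langle f_s|0\rangle|^2>0$. Applying (\ref{fair}) with $\Gamma=(D_1,s)$ for each $s$ gives $p_X=1$.

As $\epsilon\to0$, the leading term of (\ref{poly}) is $\eta^k$ times a nonzero polynomial with coefficients $W_K$, $|K|=k$. Choose phases for which this polynomial is nonzero for all $s$. The corresponding component along $|0\rangle$ is $1+O(\eta)$, so $q_s\ge b\epsilon^k$ with a constant $b>0$. Summing (\ref{fair}) over $s$ yields
\begin{equation}
1-p_X\le\frac{\Pr(\text{flag}\,|\,D_1)}{b\epsilon^k}.
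\end{equation}
This inequality holds whatever the actual state of the probes is. Seeing no flag in $n$ runs bounds the numerator by $O(1/n)$ at fixed confidence, so $n$ of order $\epsilon^{-k}$ suffices.

Conversely, project all probes of order $k$ or higher onto $|0\rangle$, and normalize the resulting state $\Psi'$. By (\ref{r11}), its squared overlap with the normalized $\Psi$ is $1-O(\epsilon^k)$. So $n$ copies of the two states are at trace distance $O(\sqrt{n\epsilon^k})$, and no measurement distinguishes them when $n\ll\epsilon^{-k}$. But $\Psi'$ has an account obeying (I) and (II) in which every particle detected in $D_1$ visits exactly the arms of order below $k$, while the other particles visit all arms. This completes the proof.

In the nested interferometer $D$ and $E$ have order 2. For $\epsilon^{-1}\ll n\ll\epsilon^{-2}$, the data thus establish presence in $A$, $B$, and $C$, and cannot be told apart from those of an account in which every detected particle visited exactly $S$, $A$, $B$, $C$, and $F$. This is Vaidman's disconnected picture. With more runs and sufficiently accurate probes, coincidences restore the connection through $D$ and $E$, while all three paths remain occupied.

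The objection based on the probe $w$ can now be answered without the analogy of two charges used in \cite{Com} and disputed in \cite{Rep}. Put $m=3$ in (\ref{table}). The probe $w$ clicks with probability $2g^2\epsilon^2/N$ in the very ensemble in which at least a fraction $\mu_B$ of the particles visited $B$. Consequently,
\begin{equation}
\Pr(w\text{ clicks}\,|\,B,D_1)\le\frac{2g^2\epsilon^2}{g^2\epsilon+(1-\epsilon)^4}=O(\epsilon^2),
\end{equation}
far below its nominal efficiency $\epsilon$. Its silence is not evidence of absence. In fact $w$ has order 2, so when it is read jointly with the other probes, it too places every detected particle inside the inner interferometer.

These results concern an interferometer with probes, however weak, and say nothing about $\epsilon=0$. Their assumptions can also be rejected. Bohmian mechanics keeps a single path and violates (II). The consistent histories approach remains consistent because it declines to assign the same visits under different choices of the later test. The strength of (II) is visible in the statement about joint tests, which holds even for strong probes if their records are coherently erased. The single-probe bounds $\mu_X$ use no erasure and return to ordinary probabilities as $\epsilon\to1$. What the results exclude is the combined claim that the particle took one path, left the probes on the other paths alone, and allowed no signaling by way of its trajectory.

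\end{document}
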